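\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hd{\mathcal{H}}
\newcommand\E{\mathcal{E}}
\newcommand\Ca{\mathcal{C}}
\newcommand\A{\mathcal{A}}
\newcommand\one{\mathds{1}}
\newcommand\db{\bar\partial}
\newcommand\dd{\,\mathrm{d}}
\newcommand\J{\mathrm{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Riemann-Hilbert problem on arbitrary boundaries]{Solvability of the Riemann-Hilbert problem with H\"older data on arbitrary boundaries}
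\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundaries in $\R^n$ across which every $\nu$-H\"older function is the jump of a holomorphic (or monogenic) $\mu$-H\"older function, for $0<\mu\le\nu<1$. No rectifiability, extension property or dimension bound is assumed. In particular, we find all Jordan curves on which the Plemelj-Privalov decomposition holds. On the von Koch snowflake, it holds for every exponent but one. In the plane, we also compute, for every boundary, the critical H\"older exponent for the existence of continuous solutions. On Jordan curves, the same conditions govern the Birkhoff factorization of matrix functions, whose partial indices are either unique or arbitrary subject to their sum. The proofs reduce the problem to the construction of flows on dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction}
We determine the boundaries across which the Riemann-Hilbert problem with H\"older data can be solved. Given a function $f$ on the boundary $\Gamma$ of a bounded open set $\Omega\subset\R^n$, the jump problem asks for functions $\Phi_+$ inside and $\Phi_-$ outside, holomorphic if $n=2$ and monogenic in general, with $\Phi_+-\Phi_-=f$ on $\Gamma$. For $0<\mu\le\nu<1$, we prove that every $\nu$-H\"older datum has a $\mu$-H\"older solution if and only if
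\begin{equation}\label{Eq:Intro}
\int_{Q\setminus\bigcup_jQ_j}\int\frac{|\one_\Omega(x)-\one_\Omega(y)|}{|x-y|^{n+1-\nu}}\dd y\dd x\le M\Big(\ell(Q)^{n-1+\mu}+\sum_j\ell(Q_j)^{n-1+\mu}\Big)
\end{equation}
whenever the dyadic cubes $Q_j$ cover a neighbourhood of $\Gamma$ within a dyadic cube $Q$. A solution is then given by a bounded linear operator, which plays the role of the Cauchy integral. In the plane, we give a formula for the critical exponent above which the problem has continuous solutions. On Jordan curves, we prove that the scalar jump problem and the matrix factorization problem are solvable in exactly the same cases.

On a smooth curve, the Cauchy integral solves the jump problem with $\mu=\nu$. This is the Plemelj-Privalov theorem, on which the classical theory of singular integral equations and of matrix factorization is built~\cite{Mus,CG}. After work of Salaev and Dyn'kin~\cite{Sal,Dyn}, the \emph{rectifiable} curves on which it holds were characterized by Salaev, Guseinov and Seifullaev~\cite{SGS}.

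For non-rectifiable curves, Kats~\cite{Kats82} proved that continuous solutions exist if $\nu>d/2$, where $d$ is the upper box dimension of $\Gamma$. This bound is optimal among all curves of dimension $d$, but not for a given curve. It was refined by means of $d$-summability~\cite{HN}, polygonal approximation~\cite{Kats10} and Marcinkiewicz exponents~\cite{Katz16}, all of which provide sufficient conditions. We refer to~\cite{Katz23} for a survey, to~\cite{ABT} for higher dimensions, and to~\cite{Kats17} for some special matrix problems. The usual method is to extend $f$ and to replace the Cauchy integral with an area integral. Zinsmeister~\cite{Zin} and Astala~\cite{Ast} studied the resulting operator on quasicircles, where its boundedness on $C^\nu$ is tied to a Muckenhoupt condition. On the snowflake, that condition reads $\nu>d-1$. For data of finite energy, the problem is treated on quasicircles in~\cite{SS}, see also~\cite{WZ}. Claret, Rozanova-Pierrat and Teplyaev~\cite{CRT}, whose paper is our starting point, obtain a holomorphic Cauchy integral on a class of two-sided extension domains as a limit along Lipschitz domains. To our knowledge, no necessary and sufficient condition for solvability with H\"older data was known on general non-rectifiable curves.

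Such a condition must account for the fact that roughness can also help. A large boundary carries many solutions of the homogeneous problem, and those can cancel the divergence of the Cauchy integral. This is the role of the sum in~\eqref{Eq:Intro}. On the snowflake, it gives the Plemelj-Privalov decomposition for all $\nu<d-1$ as well, although no polygonal approximation has uniformly H\"older Cauchy integrals in that range. A qualitative forerunner is the duality argument of Browder and Wermer~\cite{BW}, made constructive by Bishop~\cite{Bis}, for curves whose two harmonic measures are mutually singular.

Several of our tools are borrowed. The use of an inhomogeneous $\db$-equation goes back to~\cite{Dyn,Kats82}. The additive functions of cubes in Section~\ref{Sec:Holder} are the H\"older charges of Bouafia~\cite{Bou24}, who also related integration over rough boundaries to the fractional perimeter~\cite{Bou25}. Condition~\eqref{Eq:Intro} is in the spirit of the max-flow min-cut theorem and of Maz'ya's isoperimetric criteria~\cite{Maz}. A similar alternative between thin and thick boundaries is known for Hardy inequalities~\cite{KZ}. Section~\ref{Sec:Cont} uses Vitushkin's localization scheme~\cite{Vit}.

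The paper proceeds as follows. In Section~\ref{Sec:Frame}, we show that the jump problem is equivalent to an inhomogeneous equation with an explicit weight. In Section~\ref{Sec:Holder}, we prove criterion~\eqref{Eq:Intro}, Theorem~\ref{Th:Holder}, and characterize well-posedness. Section~\ref{Sec:Cont} concerns continuous solutions in the plane, and its main result is the formula for the critical exponent, Theorem~\ref{Th:Critical}. At the critical exponent itself, our criterion is geometric only for removable boundaries, and is otherwise stated by duality. Proposition~\ref{Prop:Example} shows that no bi-Lipschitz invariant condition can decide that case for all open sets. In Section~\ref{Sec:Matrix}, we solve the matrix problem, Theorems~\ref{Th:Birkhoff} and~\ref{Th:Indices}. In Section~\ref{Sec:CV}, we determine when the solution can be reached by polyhedral approximation.

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a nonempty bounded open set equal to the interior of its closure. We write $\Omega_+=\Omega$, $\Omega_-=\R^n\setminus\overline\Omega$, $\chi=\one_\Omega$, $\rho=\dist(\cdot,\Gamma)$ and $\Gamma_\varepsilon=\{\rho<\varepsilon\}$. The set $\Gamma$ may have positive measure. After a translation and a dilation, $\Omega\subset(\frac14,\frac34)^n$. Dyadic cubes are half-open and contained in $Q_0=[0,1)^n$, and $\Pi_k$ is the set of those of side $\ell(Q)=2^{-k}$. The space $C^\mu$ consists of bounded functions which are $\mu$-H\"older for the Euclidean distance, or continuous if $\mu=0$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$.

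\section{Functional framework}\label{Sec:Frame}

In this section, we state the problem and reduce it to an inhomogeneous equation. The implicit constants do not depend on $\Omega$.

\subsection{The jump problem}

Fix complex $q\times q$ matrices $e_1,\dots,e_n$ with $e_j^*e_k+e_k^*e_j=2\delta_{jk}I$, and let $D=\sum_je_j\partial_j$. The operator $D$ has the fundamental solution $\E(x)=|\mathbb S^{n-1}|^{-1}|x|^{-n}\sum_jx_je_j^*$. Solutions of $D\Phi=0$ are called monogenic, and they are harmonic. The main example is $n=2$, $q=1$, $D=2\db$. We set
\[
A^\mu(\Omega_\pm):=\{\Phi\in C^\mu(\overline{\Omega_\pm};\C^q)\mid D\Phi=0\text{ in }\Omega_\pm\}.
\]

\begin{definition}[Jump property]
Let $0<\nu<1$ and $0\le\mu\le\nu$. We say that $\J(\nu,\mu)$ holds if, for every $f\in C^\nu(\Gamma;\C^q)$, there exist $\Phi_\pm\in A^\mu(\Omega_\pm)$ with $\Phi_+-\Phi_-=f$ on $\Gamma$.
\end{definition}

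Whitney's extension operator, which is linear, allows us to assume $f\in C^\nu(\R^n)$. We use the following elementary fact, valid for $0<\mu<1$:
\begin{equation}\label{Eq:LP}
\|w_k\|_\infty+2^{-k}\|\nabla w_k\|_\infty\le2^{-k\mu}\ \text{ for all }k\ge0\quad\Longrightarrow\quad\Big\|\sum_kw_k\Big\|_{C^\mu}\lesssim1.
\end{equation}

\begin{lemma}\label{Lem:Morrey}
Let $0<\mu<1$ and let $T$ be a distribution supported in $\overline{Q_0}$. Assume that $|T(\varphi)|\le Mr^{n+\mu}\|\nabla\varphi\|_\infty$ for every test function $\varphi$ supported in a ball of radius $r\le1$. Then $\|\E*T\|_{C^\mu(\R^n)}\lesssim M$.
\end{lemma}

\begin{proof}
Using smooth cut-offs, write $\E=\sum_{k\ge0}\E_k$, where $\E_0$ vanishes near $0$ and, for $k\ge1$, $\E_k$ is supported in $\{2^{-k-2}\le|x|\le2^{-k}\}$. Then $|\nabla^j\E_k|\lesssim2^{k(n-1+j)}$. The hypothesis gives $|\E_k*T|+2^{-k}|\nabla\E_k*T|\lesssim M2^{-k\mu}$, using a finite partition of unity on $\overline{Q_0}$ when $k=0$. We conclude by~\eqref{Eq:LP}.
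\end{proof}

\subsection{Reduction to an inhomogeneous equation}

Define the weight
\[
V(x)=V_\nu(x):=\int_{Q_0}\frac{|\chi(x)-\chi(y)|}{|x-y|^{n+1-\nu}}\dd y,\qquad x\in Q_0\setminus\Gamma,
\]
and $V=0$ elsewhere. It satisfies $V\lesssim\rho^{\nu-1}$, and it has a positive lower bound on $Q_0\setminus\Gamma$, depending on $\Omega$. It need not be integrable. Let $b_k(x):=2^{kn}\int_{B_{2^{-k}}(x)}|\chi(x)-\chi(y)|\dd y$. For $k\ge2$, this function vanishes outside $Q_0$ and where $\rho\ge2^{-k}$. Summing a geometric series yields
\begin{equation}\label{Eq:Vbk}
\sum_{k\ge2}2^{k(1-\nu)}b_k\lesssim V\lesssim\one_{Q_0}+\sum_{k\ge2}2^{k(1-\nu)}b_k\qquad\text{on }\R^n\setminus\Gamma.
\end{equation}

Let $\phi$ be a smooth probability density supported in the unit ball. Set $\phi_k=2^{kn}\phi(2^k\cdot)$ and $\theta_k=\chi*\phi_k$. Then
\begin{equation}\label{Eq:theta}
|\theta_k-\chi|+2^{-k}|\nabla\theta_k|\lesssim b_k\lesssim1.
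\end{equation}
The next lemma shares each frequency of $f$ between the two sides, the larger part going to the side which is locally thinner.

\begin{lemma}\label{Lem:Split}
Let $f\in C^\nu(\R^n)$, $f_2=f*\phi_2$ and $f_k=f*(\phi_k-\phi_{k-1})$ for $k>2$. The functions
\[
\Psi_+:=\sum_{k\ge2}(1-\theta_k)f_k,\qquad\Psi_-:=-\sum_{k\ge2}\theta_kf_k
\]
satisfy $\Psi_+-\Psi_-=f$ and $\|\Psi_\pm\|_{C^\nu(\R^n)}\lesssim\|f\|_{C^\nu}$. Moreover, $\Psi_\pm$ is smooth in $\Omega_\pm$, where $|\nabla\Psi_\pm|\lesssim\|f\|_{C^\nu}V$.
\end{lemma}

\begin{proof}
We have $|f_k|+2^{-k}|\nabla f_k|\lesssim2^{-k\nu}\|f\|_{C^\nu}$, so the H\"older bound follows from~\eqref{Eq:LP}. On $\Omega_\pm$, the function $\Psi_\pm$ equals $\sum_k(\chi-\theta_k)f_k$, which is a locally finite sum. The gradient bound follows from~\eqref{Eq:theta} and~\eqref{Eq:Vbk}.
\end{proof}

\begin{proposition}\label{Prop:Reduction}
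Property $\J(\nu,\mu)$ holds if and only if, for every measurable $g$ with $|g|\le V$, there exists $u\in C^\mu(\R^n)$ such that
\begin{equation}\label{Eq:Du}
Du=g\quad\text{in the sense of distributions on }\R^n\setminus\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Assume~\eqref{Eq:Du} is solvable. Given $f$, solve it for $g=D\Psi_\pm$ on $\Omega_\pm$. Then $\Phi_\pm=\Psi_\pm-u$ solves the jump problem.

Conversely, let $g=hV$ with $|h|\le1$, and define
\[
T_\pm(\varphi):=\int_{\Omega_\pm\cap Q_0}\int_{Q_0}h(x)\,\frac{|\chi(x)-\chi(y)|\,(\varphi(x)-\varphi(y))}{|x-y|^{n+1-\nu}}\dd y\dd x.
\]
If $\varphi$ is supported in a ball of radius $r$, then
\[
|T_\pm(\varphi)|\lesssim r^n\|\nabla\varphi\|_\infty\int_{\R^n}\frac{\min(|z|,r)}{|z|^{n+1-\nu}}\dd z\lesssim r^{n+\nu}\|\nabla\varphi\|_\infty.
\]
By Lemma~\ref{Lem:Morrey}, $u_\pm:=\E*T_\pm$ satisfies $\|u_\pm\|_{C^\nu(\R^n)}\lesssim1$. If $\varphi$ is supported in $\Omega_\pm$, the term $\varphi(y)$ does not contribute to $T_\pm(\varphi)$. Hence $Du_\pm=g$ in $\Omega_\pm$. Let $\Phi_\pm$ solve the jump problem for $f=u_+-u_-$. The functions $u_\pm-\Phi_\pm$ on $\overline{\Omega_\pm}$ agree on $\Gamma$, so they define a solution $u$ of~\eqref{Eq:Du}. It belongs to $C^\mu(\R^n)$, since every segment from $\Omega_+$ to $\Omega_-$ meets $\Gamma$.
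\end{proof}

\section{Solvability in H\"older classes}\label{Sec:Holder}

In this section, $0<\mu\le\nu<1$ and $t:=n-1+\mu$.

\subsection{The cut condition}

A \emph{cut} of a dyadic cube $Q$ is a finite family of disjoint dyadic cubes $Q_j\subset Q$ such that the closure of $S=Q\setminus\bigcup_jQ_j$ does not meet $\Gamma$. The family $\{Q\}$ is always a cut. We call $Q$ \emph{free} if $\overline Q\cap\Gamma=\varnothing$, in which case the empty family is a cut as well.

\begin{theorem}[Solvability in H\"older classes]\label{Th:Holder}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\J(\nu,\mu)$ holds;
\item[(ii)] there exists $M$ such that, for every dyadic cube $Q$ and every cut $(Q_j)$ of $Q$,
\begin{equation}\label{Eq:Cut}
\int_{Q\setminus\bigcup_jQ_j}V_\nu\le M\Big(\ell(Q)^t+\sum_j\ell(Q_j)^t\Big);
\end{equation}
\item[(iii)] there exists $C$ such that, for every Lipschitz $\varphi$ with compact support in $\R^n\setminus\Gamma$,
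\[
\int V_\nu|\varphi|\le C\iint_{\R^n\times\R^n}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{n+1-\mu}}\dd x\dd y.
\]
\end{enumerate}
In that case, a solution is given by a bounded linear operator $C^\nu(\Gamma)\to A^\mu(\Omega_+)\times A^\mu(\Omega_-)$.
\end{theorem}

\begin{proof}
A function $\tau$ on dyadic cubes is called additive if $\tau(Q)=\sum_{Q'}\tau(Q')$, where $Q'$ runs over the children of $Q$.

\emph{Step 1: (i) implies (ii).} For $u\in C^\mu(\R^n)$, define the flux
\begin{equation}\label{Eq:Flux}
F_u(Q):=\int_{\partial Q}\mathbf n\,u\dd\Hd^{n-1},
\end{equation}
where $\mathbf n=\sum_jn_je_j$ and $(n_j)$ is the outer normal. It is additive. Since constants have no flux, $|F_u(Q)|\lesssim\|u\|_{C^\mu}\ell(Q)^t$. Let $u$ solve~\eqref{Eq:Du} for $g=V\xi$, where $\xi\in\C^q$ is a unit vector. Mollifying $u$ shows that $F_u(R)=\xi\int_RV$ for free cubes $R$. For any cut, $S$ is a finite disjoint union of free cubes. Hence $\xi\int_SV=F_u(Q)-\sum_jF_u(Q_j)$, which gives~\eqref{Eq:Cut} with $M\lesssim\|u\|_{C^\mu}$.

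\emph{Step 2: a flow for $V$.} Assume (ii) and set
\[
a(Q):=\sup\Big\{\int_SV-M\sum_j\ell(Q_j)^t\;\Big|\;(Q_j)\text{ is a cut of }Q\Big\}.
\]
Then $|a(Q)|\le M\ell(Q)^t$, and $a(Q)=\int_QV$ if $Q$ is free. The cuts of $Q$ other than $\{Q\}$ are exactly the unions of cuts of its children. Therefore
\[
a(Q)=\max\Big(-M\ell(Q)^t,\ \sum_{Q'}a(Q')\Big).
\]
We construct an additive $\tau$ with $a\le\tau\le a^+:=\max(a,0)$, starting from $\tau(Q_0)=a(Q_0)$. Once $\tau(Q)$ is chosen, we have
\[
\sum_{Q'}a(Q')\le a(Q)\le\tau(Q)\le a^+(Q)\le\sum_{Q'}a^+(Q').
\]
We may thus choose numbers $\tau(Q')\in[a(Q'),a^+(Q')]$ with sum $\tau(Q)$. The resulting function satisfies $|\tau(Q)|\le M\ell(Q)^t$, and $\tau(Q)=\int_QV$ for free $Q$.

\emph{Step 3: a flow for each $g$ with $|g|\le V$.} The maximal free cubes form a partition $\mathcal W$ of $Q_0\setminus\Gamma$. Consider the tree whose vertices are the non-free cubes, the cubes of $\mathcal W$, and a parent $\infty$ of $Q_0$. Give the edge from $Q$ to its parent the weight $|\tau(Q)|$. Orient it towards the parent if $\tau(Q)\ge0$, and away from it otherwise. At each non-free cube, the incoming and outgoing weights have the same sum. The only edge at $W\in\mathcal W$ is outgoing.

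Start a random walk at $W\in\mathcal W$. It leaves each vertex along an outgoing edge, chosen with probability proportional to its weight, and stops if it reaches $\infty$. As the graph is a tree, no edge is crossed twice. Let $p_W(Q)$ be the probability of crossing the edge between $Q$ and its parent. Then
\begin{equation}\label{Eq:Walk}
\sum_{W\in\mathcal W}\tau(W)p_W(Q)\le|\tau(Q)|.
\end{equation}
To see this, count only crossings within the first $j$ steps, and argue by induction on $j$. The bound is clear for edges leaving $\mathcal W$ or $\infty$. If it holds at step $j$ for the edges entering a non-free cube, the balance of weights gives it at step $j+1$ for those leaving that cube.

Set $\tau_g(Q):=\sgn\tau(Q)\sum_Wp_W(Q)\int_Wg$ for the cubes of the tree, and $\tau_g(Q):=\int_Qg$ for free cubes. The two definitions agree on $\mathcal W$. A walk leaves a non-free vertex if and only if it enters it, so $\tau_g$ is additive. It is linear in $g$, and $|\tau_g(Q)|\le M\ell(Q)^t$ by~\eqref{Eq:Walk}.

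\emph{Step 4: (ii) implies (i).} Let $\Sigma_k(\varphi):=\sum_{Q\in\Pi_k}\tau_g(Q)\langle\varphi\rangle_Q$, where $\langle\varphi\rangle_Q$ is the mean of $\varphi$ on $Q$. Let $\varphi$ be supported in a ball of radius $r\le1$. For $2^{-k}\le r$, additivity gives
\[
|\Sigma_{k+1}(\varphi)-\Sigma_k(\varphi)|\lesssim M(2^kr)^n2^{-kt}2^{-k}\|\nabla\varphi\|_\infty=Mr^n2^{-k\mu}\|\nabla\varphi\|_\infty.
\]
For the least such $k$, we have $|\Sigma_k(\varphi)|\lesssim Mr^{t+1}\|\nabla\varphi\|_\infty$. Thus $\Sigma_k$ converges to a distribution $T_g$ to which Lemma~\ref{Lem:Morrey} applies. If the support of $\varphi$ avoids $\Gamma$, only free cubes contribute for large $k$, so $T_g(\varphi)=\int g\varphi$. Hence $u=\E*T_g$ solves~\eqref{Eq:Du}, depends linearly on $g$, and satisfies $\|u\|_{C^\mu}\lesssim M$. The required operator is $f\mapsto\Psi_\pm-u$, as in Proposition~\ref{Prop:Reduction}.

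\emph{Step 5: (ii) and (iii) are equivalent.} Denote by $[\varphi]$ the double integral in (iii). It is a translation invariant seminorm, and $[\one_Q]=c\,\ell(Q)^t$ with $c<\infty$. Applying (iii) to mollifications of $\one_S=\one_Q-\sum_j\one_{Q_j}$ gives (ii). Conversely, we may assume $\varphi\ge0$. Telescoping the sums $\Sigma_k(\varphi)$ built from $\tau$, we obtain
\[
\int V\varphi\lesssim M\int_{Q_0}\varphi+M\sum_Q\ell(Q)^{t-2n}\iint_{Q\times Q}|\varphi(x)-\varphi(y)|\dd x\dd y\lesssim M[\varphi].
\]
The first term is bounded by the fractional Sobolev inequality, and the second by summing a geometric series over the cubes containing $x$ and $y$.
\end{proof}

By (iii), property $\J(\nu,\mu)$ with $\mu>0$ is invariant under bi-Lipschitz homeomorphisms of $\R^n$.

\subsection{Well-posedness and the case of $d$-sets}

In the plane, the uniqueness part of the next result is Dolzhenko's theorem~\cite{Dol}.

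\begin{corollary}\label{Cor:WellPosed}
The jump problem with $f=0$ has only constant $\mu$-H\"older solutions if and only if $\Hd^t(\Gamma)=0$. In that case, $\J(\nu,\mu)$ holds if and only if
\begin{equation}\label{Eq:Morrey}
\sup_Q\ \ell(Q)^{-t}\int_QV_\nu<\infty.
\end{equation}
\end{corollary}

\begin{proof}
The solutions for $f=0$ are the functions $u\in C^\mu(\R^n)$ which are monogenic off $\Gamma$. If $\Hd^t(\Gamma)>0$, Frostman's lemma gives a measure $\sigma\ne0$ on $\Gamma$ with $\sigma(B_r)\le r^t$. By Lemma~\ref{Lem:Morrey}, $\E*(\xi\sigma)$ is a nonconstant solution.

If $\Hd^t(\Gamma)=0$, every cube has cuts for which $\sum_j\ell(Q_j)^t$, hence also $\sum_j|Q_j|$, is arbitrarily small. Thus~\eqref{Eq:Cut} is equivalent to~\eqref{Eq:Morrey}, with the same constant. For the same reason, a solution $u$ for $f=0$ has $F_u(Q)=0$ for all $Q$. Summation by parts shows that $\sum_{Q\in\Pi_k}F_u(Q)\langle\varphi\rangle_Q\to\langle Du,\varphi\rangle$ for test functions supported inside $Q_0$. Hence $Du=0$ on $\R^n$, and $u$ is constant.
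\end{proof}

Recall that $\Gamma$ is a $d$-set if it carries a measure $\sigma$ with $\sigma(B_r(x))\approx r^d$ for $x\in\Gamma$ and $r\le1$. From now on, constants may depend on $\Omega$.

\begin{corollary}\label{Cor:dset}
Let $\Gamma$ be a $d$-set with $n-1<d<n$. Then $\J(\nu,\mu)$ holds unless $\mu=\nu=d-n+1$. If $|B_r(x)\cap\Omega_\pm|\gtrsim r^n$ for $x\in\Gamma$ and $r\le1$, it fails for that pair. In particular, on the von Koch snowflake, $\J(\nu,\nu)$ holds if and only if $\nu\ne\frac{\log4}{\log3}-1$.
\end{corollary}

\begin{proof}
By monotonicity in the exponents, it suffices to treat $\mu=\nu$, so that $V\lesssim\rho^{t-n}$. If $t>d$, then~\eqref{Eq:Morrey} follows from the bound $|Q\cap\Gamma_r|\lesssim\ell(Q)^dr^{n-d}$, valid for $r\le\ell(Q)$.

Let $t<d$ and fix a cut of $Q$. We have $\rho(x)^{t-n}\lesssim\int_{B_{2\rho(x)}(x)}|x-\zeta|^{t-n-d}\dd\sigma(\zeta)$. Using this bound where $\rho\le\ell(Q)$, Fubini's theorem gives
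\[
\int_SV\lesssim\ell(Q)^t+\int_{5Q}\dist(\zeta,S)^{t-d}\dd\sigma(\zeta).
\]
For any cube $R$ and $r\le\ell(R)$, the $r$-neighbourhood of $\partial R$ has $\sigma$-measure $\lesssim\ell(R)^{n-1}r^{d-n+1}$. Since $t>n-1$, it follows that $\int_{5R}\dist(\zeta,\partial R)^{t-d}\dd\sigma\lesssim\ell(R)^t$. Now $\dist(\zeta,S)\ge\dist(\zeta,\partial Q_j)$ on $Q_j$, and $\dist(\zeta,S)\ge\dist(\zeta,\partial Q)$ outside $Q$. This proves~\eqref{Eq:Cut}.

Let $t=d$. The density assumption gives $V\gtrsim\rho^{d-n}$. As $|\Gamma_r|\gtrsim r^{n-d}$ and $|\Gamma|=0$, we get $\int V=\infty$. The non-free cubes of $\Pi_k$ form cuts of $Q_0$ for which the right-hand side of~\eqref{Eq:Cut} is bounded, while the left-hand side tends to $\int V$.
\end{proof}

\section{Solvability in the class of continuous functions}\label{Sec:Cont}

In this section and the next, $n=2$ and we write~\eqref{Eq:Du} as $\db u=g$. We denote by $\Ca g=\frac1{\pi z}*g$ the Cauchy transform, and by $\A^\mu$ the algebra of functions in $C^\mu(\C)$ which are holomorphic off $\Gamma$. The continuous analytic capacity $\alpha(F)$ is the supremum of $|\lim_{z\to\infty}zw(z)|$ over all continuous $w$ with $|w|\le1$ and $w(\infty)=0$ which are holomorphic off a compact subset of $F$. It satisfies $\alpha(F)\le\diam F$, and Tolsa~\cite{Tol} described it in metric terms, up to constants.

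For continuous $v$ and a test function $\varphi$ supported in a disc $B$ of radius $r$, Vitushkin's operator $L_\varphi v:=\varphi v-\Ca(v\db\varphi)$ gives a continuous function vanishing at infinity, with
\begin{equation}\label{Eq:Vit}
\db L_\varphi v=\varphi\,\db v,\qquad\|L_\varphi v\|_\infty\lesssim r\|\nabla\varphi\|_\infty\|v\|_{L^\infty(B)},\qquad\lim_{z\to\infty}\pi zL_\varphi v=\langle\db v,\varphi\rangle.
\end{equation}
In particular, $\A^0=\C$ if and only if $\alpha(\Gamma)=0$.

\subsection{Data supported near the boundary}

Let $\mathcal M$ be the set of complex measures on the Riemann sphere which have total variation at most $1$ and annihilate $\A^0$. A mass at infinity does not contribute to $\Ca\sigma$. Set
\[
\eta(\varepsilon):=\sup_{\sigma\in\mathcal M}\int_{\Gamma_\varepsilon}V_\nu\,|\Ca\sigma|.
\]

\begin{proposition}\label{Prop:Tail}
\begin{enumerate}
\item[(i)] $\J(\nu,0)$ holds if and only if $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. If $\alpha(\Gamma)=0$, this means
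\[
\lim_{\varepsilon\to0}\ \sup_{z\in\C}\int_{\Gamma_\varepsilon}\frac{V_\nu(x)}{|x-z|}\dd x=0.
\]
\item[(ii)] Assume $\J(\nu,\mu)$, where $0\le\mu\le\nu$. There exists $C$ such that~\eqref{Eq:Du} has a solution with $\|u\|_{C^\mu}\le C$ whenever $|g|\le V$. If $g$ vanishes outside $\Gamma_\varepsilon$, one can require in addition that $\|u\|_\infty=o(1)$ as $\varepsilon\to0$, uniformly in $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X^\mu$ be the space of functions in $C^\mu(\C)$ which are holomorphic outside $\overline{Q_0}$. Assume $\J(\nu,\mu)$. For $h\in L^\infty$, let $Th\in X^\mu/\A^\mu$ be the class of solutions of~\eqref{Eq:Du} with $g=hV$. The operator $T$ has closed graph, so it is bounded. This is the first claim of (ii).

Let $\mu>0$. Take data $g_j$ supported in $\Gamma_{\varepsilon_j}$ with $\varepsilon_j\to0$, and solutions $u_j$ with $\|u_j\|_{C^\mu}\le C$. A subsequence converges uniformly to some $u\in\A^\mu$. Along it, the solutions $u_j-u$ have norm at most $2C$ and tend uniformly to $0$. The second claim of (ii) follows by contradiction.

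Let $\mu=0$. If $|g|\le V$ and $g$ vanishes near $\Gamma$, then $g$ is bounded. By the Hahn-Banach theorem, $\dist(\Ca g,\A^0)=\sup_{\sigma\in\mathcal M}|\int g\,\Ca\sigma|$. So $\eta(\varepsilon)$ is the supremum of these distances over all such $g$ vanishing outside $\Gamma_\varepsilon$. If $\eta(\varepsilon)\to0$, then for every $|g|\le V$, the functions $\Ca(g\one_{\{\rho\ge\delta\}})$ converge modulo $\A^0$ as $\delta\to0$. The limit solves~\eqref{Eq:Du}, and its class has norm at most $\eta(\varepsilon)$ when $g$ vanishes outside $\Gamma_\varepsilon$.

It remains to see that $\J(\nu,0)$ forces $\eta(\varepsilon)\to0$. Otherwise, there exist $h_j$ with disjoint supports, $|h_j|\le1$ and $\inf_j\|Th_j\|>0$. The operator $(c_j)\mapsto T(\sum_jc_jh_j)$ maps $\ell^\infty$ into the separable space $X^0/\A^0$. By theorems of Grothendieck~\cite{Gro53}, every bounded operator from $\ell^\infty$ to a separable Banach space is weakly compact, and therefore maps weakly null sequences to norm null sequences. Applied to the unit vectors, this is a contradiction.

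Finally, if $\A^0=\C$, then $\mathcal M$ contains every $\frac12(\delta_z-\delta_\infty)$. Together with Fubini's theorem, this gives the last assertion of (i).
\end{proof}

\subsection{The critical exponent}

For $Q\in\Pi_k$, let
\[
\beta_Q:=\frac{|3Q\cap\Omega|\,|3Q\setminus\Omega|}{|3Q|^2},\qquad\alpha_Q:=\alpha(\Gamma\cap5Q).
\]
With $U$ running over the nonempty unions of squares of $\Pi_k$, and sums taken over $Q\in\Pi_k$, define the isoperimetric constant
\[
\lambda_k:=\max_U\frac{2^{-k}\sum_{Q\subset U}\beta_Q}{\Hd^1(\partial U)+\sum_{Q\subset U}\alpha_Q}.
\]

\begin{theorem}[Critical exponent]\label{Th:Critical}
If $\J(\nu,0)$ holds, then $\sup_k2^{-k\nu}\lambda_k<\infty$. If $\sum_kk2^{-k\nu}\lambda_k<\infty$, then $\J(\nu,0)$ holds. Consequently, $\J(\nu,0)$ holds for $\nu>\nu_c$ and fails for $\nu<\nu_c$, where
\[
\nu_c:=\limsup_{k\to\infty}\frac{\log_2(1+\lambda_k)}{k}.
\]
\end{theorem}

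\begin{proof}
Write $\delta=2^{-k}$.

\emph{Necessity.} For $k\ge4$, let $g:=\delta^{\nu-3}\sum_{Q\in\Pi_k}|3Q\setminus\Omega|\,\one_{3Q\cap\Omega}$. Then $0\le g\lesssim\min(V,\delta^{-1})$. By Proposition~\ref{Prop:Tail}, there is a solution $u$ with $\|u\|_\infty\lesssim1$, uniformly in $k$. Fix a smooth probability density $\psi$ supported in $(-2,2)^2$ and positive on $[-\frac32,\frac32]^2$. Let $\psi_\delta=\delta^{-2}\psi(\cdot/\delta)$ and $\varphi_Q=\one_Q*\psi_\delta$. Then $\varphi_Q$ is supported inside $5Q$, and $\varphi_Q\gtrsim1$ on $3Q$.

The function $v=u-\Ca(g\one_{5Q})$ is continuous, uniformly bounded, and holomorphic in the interior of $5Q\setminus\Gamma$. By~\eqref{Eq:Vit} and the definition of $\alpha$,
\[
\Big|\int g\varphi_Q+\int u\,\db\varphi_Q\Big|=|\langle\db v,\varphi_Q\rangle|\lesssim\alpha_Q.
\]
Sum over $Q\subset U$. Since $\int g\varphi_Q\gtrsim\delta^{1+\nu}\beta_Q$ and $\|\nabla(\one_U*\psi_\delta)\|_{L^1}\le\Hd^1(\partial U)$, we obtain $\delta^\nu\lambda_k\lesssim1$.

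\emph{Sufficiency.} We first prove an estimate at one scale $k\ge2$. Let $g$ be supported in $Q_0$, with $|g|\le\delta^{-1}$ and $\int_Q|g|\le\delta\beta_Q$ for all $Q\in\Pi_k$. We claim that~\eqref{Eq:Du} has a continuous solution with
\begin{equation}\label{Eq:OneScale}
\|u\|_\infty\lesssim k(1+\lambda_k).
\end{equation}
Let $m_Q=\int_Qg$. Given complex numbers $(y_Q)_{Q\in\Pi_k}$, extend them by zero to the squares of the grid outside $Q_0$. Applying the definition of $\lambda_k$ to the level sets of $|y|$ and integrating over the levels gives
\[
\Big|\sum_Qm_Qy_Q\Big|\le\lambda_k\Big(\delta\sum_{Q\sim R}|y_Q-y_R|+\sum_Q\alpha_Q|y_Q|\Big),
\]
where each pair of squares sharing a side is counted once. By the Hahn-Banach theorem, there exist numbers with $|F_{QR}|\le\lambda_k\delta$ and $|c_Q|\le\lambda_k\alpha_Q$ such that, for all $y$,
\begin{equation}\label{Eq:GridFlow}
\sum_Q(m_Q-c_Q)y_Q=\sum_{Q\sim R}F_{QR}(y_Q-y_R).
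\end{equation}
By definition of $\alpha_Q$, there is a continuous function $a_Q$, holomorphic off a compact subset of $\Gamma\cap5Q$, with $|a_Q|\lesssim\lambda_k$ and $a_Q=c_Q/(\pi z)+O(z^{-2})$. Then $u:=\Ca g-\sum_Qa_Q$ solves~\eqref{Eq:Du}. With $P_Q:=|Q|^{-1}\Ca\one_Q$, we have
\[
u=\sum_Q\big(\Ca(g\one_Q)-m_QP_Q\big)+\sum_Q(c_QP_Q-a_Q)+\sum_Q(m_Q-c_Q)P_Q.
\]
Fix $z$ and let $d_Q=\delta+\dist(z,Q)$, so that $\sum_Q\delta^2d_Q^{-2}\lesssim k$. Each term of the first two sums is $O(1+\lambda_k)$, is holomorphic outside $\overline{5Q}$, and vanishes to second order at infinity. By Schwarz's lemma, it is $O((1+\lambda_k)\delta^2d_Q^{-2})$ at $z$.

For the third sum, take $y_Q=P_Q(z)$ in~\eqref{Eq:GridFlow}. A pair inside $Q_0$ contributes $O(\lambda_k\delta^2d_Q^{-2})$. A pair across $\partial Q_0$ contributes $O(\lambda_k\delta d_Q^{-1})$, and the sum of $\delta d_Q^{-1}$ along $\partial Q_0$ is $O(k)$. This proves~\eqref{Eq:OneScale}.

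Now let $|g|\le V$. By~\eqref{Eq:Vbk}, we can write $g=g_1+\sum_{k\ge2}g_k$, where $g_1$ is bounded, $|g_k|\lesssim2^{k(1-\nu)}b_k$, and the sum is locally finite off $\Gamma$. Since $\int_Qb_k\lesssim\delta^2\beta_Q$, estimate~\eqref{Eq:OneScale} applies to a fixed multiple of $2^{k\nu}g_k$. It gives solutions $u_k$ for $g_k$ with $\|u_k\|_\infty\lesssim k2^{-k\nu}(1+\lambda_k)$. The series $\Ca g_1+\sum_ku_k$ converges uniformly and solves~\eqref{Eq:Du}.
\end{proof}

\begin{remark}
If $U$ consists of $m$ squares, then $\Hd^1(\partial U)\ge2^{2-k}\sqrt m$. Hence $\lambda_k^2$ is at most the number of $Q\in\Pi_k$ for which $3Q$ meets $\Gamma$. Kats's bound $\nu_c\le d/2$ is thus what remains of Theorem~\ref{Th:Critical} when both the capacities and the positions of the squares are ignored.
\end{remark}

\subsection{Behaviour at the critical exponent}

In contrast with Theorem~\ref{Th:Holder}, solvability at $\nu=\nu_c$ is not a bi-Lipschitz invariant. The sets in the following example have infinitely many components. The example is not used later.

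\begin{proposition}\label{Prop:Example}
For each $\nu\in(0,1)$, there exist two open sets, images of each other under a bi-Lipschitz homeomorphism of $\C$, such that $\J(\nu,0)$ holds for one and fails for the other.
\end{proposition}

\begin{proof}
\emph{Construction.} For $L$ large, let $m_j=(j+L)^{-1/3}$, $\epsilon_j=m_j^2$ and $r_{j+1}=\epsilon_jr_j$. Choose $r_0<\frac1{20}$ so small that $r_{j+1}^\nu\le m_j$ for all $j\ge0$. Then
\[
\sum_j\epsilon_j^2<\infty,\qquad\sum_j2^jr_j^\nu<\infty,\qquad\sum_jm_j\epsilon_j=\infty.
\]
Below, $w$ is a word of length $j$ in the letters $\pm$, and $r=r_{j+1}$. Let $z_\varnothing$ be the centre of $Q_0$, $z_{w\pm}=z_w\pm r_j$ and $B_w=B_{5r_j}(z_w)$. For $p\in\{0,3\}$, let $K_w$ be an open snowflake of diameter $r$ centred at $z_w+pr_j$. Let $S_w$ be the square of side $r$ centred at $z_w+2r_j$. Divide it into $N^2$ equal squares, where $r^\nu N^{1-\nu}\approx m_j$, and let $C_w$ be the union of the concentric discs of radius $r/(4N)$. Set $\Omega^p:=\bigcup_w(K_w\cup C_w)$.

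Take a diffeomorphism of $\C$ which is the translation by $3$ near $0$, and the identity near $-1,1,2$ and outside $B_4(0)$. Its rescaled copies in the discs $B_w$ have disjoint supports. Together they define a bi-Lipschitz map taking $\Omega^0$ to $\Omega^3$.

\emph{Failure for $p=0$.} Let $g_w=m_jr^{-1}\one_{C_w}$. Since $V\gtrsim(r/N)^{\nu-1}\approx m_j/r$ on $C_w$, we have $g:=\sum_wg_w\lesssim V$. Suppose $u\in C^0(\C)$ solves~\eqref{Eq:Du}. Let $u_w$ and $k_w$ be the Cauchy transforms of the parts of $\db u$ carried by $B_w$ and by $\overline{K_w}$. They are uniformly bounded, by~\eqref{Eq:Vit}. Circles are removable for continuous holomorphic functions, so
\begin{equation}\label{Eq:Parts}
u_w=u_{w+}+u_{w-}+k_w+\Ca g_w.
\end{equation}
For $j\ge1$, the function $h_w=u-u_w$ is holomorphic in $B_{r_{j-1}/2}(z_w)$. The numbers $x_w=h_w(z_w)$ are bounded, and
\[
x_{w\pm}=(h_w+u_{w\mp}+k_w+\Ca g_w)(z_w\pm r_j).
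\]
Applying~\eqref{Eq:Parts} to $w\mp$ and using Schwarz's lemma shows that $u_{w\mp}(z_{w\pm})=O(r_{j+2}/r_j)=O(\epsilon_j^2)$. When we average over the two signs, the linear term of $h_w$ and the leading Laurent term of $k_w$ at $z_w$ cancel. As $\int g_w=\pi m_jr/16$, we obtain
\[
\tfrac12(x_{w+}+x_{w-})=x_w-\tfrac1{24}m_j\epsilon_j+O(\epsilon_j^2).
\]
The average of $x_w$ over the words of length $j$ is therefore unbounded, a contradiction.

\emph{Solvability for $p=3$.} The weight $V$ is at most the sum of the weights of the sets $K_w$ and $C_w$, and we split $g$ accordingly. By Corollary~\ref{Cor:dset} and scaling, the part belonging to $K_w$ has a continuous solution of size $O(r^\nu)$. So does the part belonging to $C_w$ and lying outside $S_w$, by direct estimation of its Cauchy transform. These solutions are summable.

Call $g_w$ the remaining part. It is supported in $S_w$, with $|g_w|\lesssim\dist(\cdot,\partial C_w)^{\nu-1}$. Hence $\Ca g_w$ is continuous, and summing over the $N^2$ squares gives $\|\Ca g_w\|_\infty\lesssim N(r/N)^\nu\approx m_j$. Rescaling the Cauchy transform of the Hausdorff measure on the snowflake gives a continuous function $a_w=O(1)$, holomorphic off $\partial K_w$, with $a_w\sim r/z$ at infinity. Define inductively
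\[
U_w:=\sum_{w'\text{ proper prefix of }w}v_{w'},\qquad x_w:=U_w(z_w),\qquad v_w:=\Ca g_w+2\epsilon_j^{-1}x_wa_w.
\]

We claim that $|x_w|\le Am_j\epsilon_j$ for a constant $A\ge1$. Assume this up to length $j$. For $w'$ of length $i\le j$, we then have $|v_{w'}|\lesssim Am_i$. At distance $s$ from $S_{w'}\cup K_{w'}$, Schwarz's lemma gives $|v_{w'}|+s|v_{w'}'|\lesssim Am_ir_{i+1}/s$. Hence the oscillation of $U_w$ on $B_w$ is
\[
\lesssim Ar_j\sum_{i<j}m_i\epsilon_i/r_i\lesssim Am_j\epsilon_j^2.
\]
It follows that
\[
x_{w\pm}=\Big(1+\frac2{\pm1-3}\Big)x_w+O(m_j\epsilon_j)+O(Am_j\epsilon_j^2),
\]
with constants independent of $A$ and $L$. The factor of $x_w$ is $0$ or $\frac12$. The claim follows on choosing first $A$, then $L$, large enough.

It remains to show that $\sum_j\sum_{|w|=j}v_w$ converges uniformly. Fix $z$ and consider the words of lengths in $[J,J')$. All words with $z\in B_w$ form a chain. Apart from a possible last element, of size $O(m_J)$, the terms of this chain add up to a difference of two values $U_w(z)$ with $z\in B_w$, which is $O(m_J\epsilon_J)$. If $w'$ has length $i$ and $z\notin B_{w'}$, its descendants of length $l\ge i$ contribute $O(2^{l-i}r_{l+1}/|z-z_{w'}|)$. Summing this over the siblings $w'$ of the elements of the chain, for which $|z-z_{w'}|\approx r_{i-1}$, gives $O(\sum_{i\ge J}\epsilon_i^2)$. The remaining words form at most two subtrees, which contribute $O(\epsilon_J)$. All these bounds tend to $0$ with $1/J$.
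\end{proof}

\section{Application to the matrix Riemann-Hilbert problem}\label{Sec:Matrix}

In this section, $\Gamma$ is an arbitrary Jordan curve, $z_0\in\Omega$ and $0\le\mu\le\nu$. A \emph{$\mu$-factorization} of $G:\Gamma\to GL_N(\C)$ is an identity
\[
G=G_+\Lambda G_-\quad\text{on }\Gamma,\qquad\Lambda=\diag\big((z-z_0)^{\kappa_1},\dots,(z-z_0)^{\kappa_N}\big),
\]
where $G_\pm$ and $G_\pm^{-1}$ have entries in $A^\mu(\Omega_\pm)$. The integers $\kappa_j$ are its partial indices.

\subsection{Birkhoff factorization}

When $\mu<\nu$, solving the jump problem loses regularity, so the classical Neumann series argument does not apply. We use a multiplicative form of Lemma~\ref{Lem:Split} instead.

\begin{theorem}[Birkhoff factorization]\label{Th:Birkhoff}
Property $\J(\nu,\mu)$ holds if and only if, for all $N\ge1$, every $G\in C^\nu(\Gamma;GL_N(\C))$ has a $\mu$-factorization.
\end{theorem}

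\begin{proof}
Assume factorizations exist, and factor $G=e^f$ with $N=1$. The closures of $\Omega_\pm$ in the sphere are topological discs, so $G_\pm=e^{l_\pm}$ with $l_\pm\in A^\mu(\Omega_\pm)$. Comparing winding numbers gives $\kappa_1=0$. Thus $f-l_+-l_-$ is constant on $\Gamma$, which proves $\J(\nu,\mu)$. We now assume $\J(\nu,\mu)$.

\emph{Step 1: a smooth factorization near $\Gamma$.} Extend $G$ to a $C^\nu$ matrix function on $\C$, and let $G_k=G*\phi_k$. For $k\ge k_0$ and $\varepsilon_0$ small, the inverses $G_k^{-1}$ are uniformly bounded on $\Gamma_{\varepsilon_0}\subset Q_0\setminus\{z_0\}$. On that set, the matrices
\[
X_k:=G_kG_{k-1}^{-1}-I,\qquad Y_k:=I-G_k^{-1}G_{k-1}
\]
are $O(2^{-k\nu})$, with gradients $O(2^{k(1-\nu)})$. We may assume that their norms are at most $\frac12$ for $k>k_0$. Starting from $P_{k_0}=G_{k_0}$ and $R_{k_0}=I$, define
\[
P_k:=\big(I+(1-\theta_k)X_k\big)P_{k-1},\qquad R_k:=(I-\theta_kY_k)R_{k-1}.
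\]
Both $(I+(1-\theta_k)X_k)G_{k-1}$ and $G_k(I-\theta_kY_k)$ equal $(1-\theta_k)G_k+\theta_kG_{k-1}$. Hence $P_k=G_kR_k$ by induction.

These products and their inverses are uniformly bounded. They converge at the rate $2^{-k\nu}$ and have gradients $O(2^{k(1-\nu)})$. So $\Psi_+:=\lim P_k$ and $\Psi_-:=\lim R_k$ are invertible and locally $\nu$-H\"older on $\Gamma_{\varepsilon_0}$, and $\Psi_+=G\Psi_-$. On $\Gamma_{\varepsilon_0}\cap\Omega_\pm$, the product defining $\Psi_\pm$ is locally finite. There, \eqref{Eq:theta} and~\eqref{Eq:Vbk} give
\[
|\nabla\Psi_\pm|\lesssim1+\sum_{k>k_0}2^{k(1-\nu)}b_k\lesssim V.
\]

\emph{Step 2: a holomorphic factorization near $\Gamma$.} Let $B=-\Psi_\pm^{-1}\db\Psi_\pm$ on $\Gamma_\varepsilon\cap\Omega_\pm$, and $B=0$ elsewhere. Set $U_0=I$. For $\varepsilon$ small, Proposition~\ref{Prop:Tail}(ii) provides successive solutions of $\db U_{j+1}=BU_j$ off $\Gamma$ with
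\[
\|U_{j+1}\|_\infty\le\tfrac14\|U_j\|_\infty,\qquad\|U_{j+1}\|_{C^\mu}\lesssim\|U_j\|_\infty.
\]
The sum $U=\sum_jU_j$ belongs to $C^\mu(\C)$, and satisfies $\|U-I\|_\infty\le\frac13$ and $\db U=BU$ off $\Gamma$. Thus $H_\pm:=\Psi_\pm U$ is invertible on $\Gamma_\varepsilon$ and holomorphic on $\Gamma_\varepsilon\cap\Omega_\pm$, and $H_+=GH_-$ on $\Gamma$.

\emph{Step 3: a global factorization.} The open sets $\Omega_+$, $\Gamma_\varepsilon$ and $\Omega_-\cup\{\infty\}$ cover the sphere and have no triple intersection. So the pair $(H_+,H_-)$ is the cocycle of a holomorphic vector bundle. By the Birkhoff-Grothendieck theorem~\cite{Gro57}, that bundle is a direct sum of line bundles. The cocycle is therefore equivalent to $(\Lambda,I)$ for some $\kappa\in\Z^N$. This means that there are invertible holomorphic matrices $M_+$, $M_0$, $M_-$ on the three sets such that
\[
H_+=M_+\Lambda M_0\ \text{ on }\Gamma_\varepsilon\cap\Omega_+,\qquad H_-=M_-M_0\ \text{ on }\Gamma_\varepsilon\cap\Omega_-.
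\]
These identities extend $M_\pm$ and $M_\pm^{-1}$ to $\Gamma$, with entries in $A^\mu(\Omega_\pm)$. On $\Gamma$, we obtain $G=H_+H_-^{-1}=M_+\Lambda M_-^{-1}$.
\end{proof}

\subsection{Partial indices and the inhomogeneous problem}

Given $f\in C^\nu(\Gamma;\C^N)$, consider the problem
\begin{equation}\label{Eq:RH}
\Phi_+=G\Phi_-+f\ \text{ on }\Gamma,\qquad\Phi_\pm\in A^\mu(\Omega_\pm)^N,\qquad\Phi_-(\infty)=0.
\end{equation}
We call $\Gamma$ \emph{removable} if $\A^\mu=\C$. This means $\Hd^{1+\mu}(\Gamma)=0$ if $\mu>0$, and $\alpha(\Gamma)=0$ if $\mu=0$.

\begin{theorem}\label{Th:Indices}
Assume $\J(\nu,\mu)$. Let $G\in C^\nu(\Gamma;GL_N(\C))$, and let $\kappa$ be the partial indices obtained above.
\begin{enumerate}
\item[(i)] If $\Gamma$ is removable, the solutions of~\eqref{Eq:RH} with $f=0$ form a space of dimension $\sum_j\max(\kappa_j,0)$. The data for which~\eqref{Eq:RH} is solvable form a space of codimension $\sum_j\max(-\kappa_j,0)$. The partial indices are unique up to order.
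\item[(ii)] Otherwise, \eqref{Eq:RH} has an infinite-dimensional affine space of solutions for every $f$. Moreover, every $\kappa'\in\Z^N$ with $\sum_j\kappa'_j=\sum_j\kappa_j$ occurs in some $\mu$-factorization of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first write $G_+^{-1}f$, which need not be $\nu$-H\"older, as a jump. Let $W=\varphi\Lambda M_0U^{-1}$, where $\varphi\in C_c^\infty(\Gamma_\varepsilon)$ equals $1$ near $\Gamma$. Then $W\in C^\mu(\C)$, $|\db W|\lesssim V$ off $\Gamma$, and $G_+^{-1}=W\Psi_+^{-1}$ on $\Gamma$. Split $\Psi_+^{-1}f=\psi_+-\psi_-$ by Lemma~\ref{Lem:Split}, and solve~\eqref{Eq:Du} for $g=\db(W\psi_\pm)$ on $\Omega_\pm$. The functions $F_\pm=W\psi_\pm-u\in A^\mu(\Omega_\pm)^N$ have the jump $G_+^{-1}f$. We may assume $F_-(\infty)=0$.

Let $\mathcal R=\C[z]+\A^\mu$. This is the algebra of locally $C^\mu$ functions of polynomial growth which are holomorphic off $\Gamma$. The solutions of~\eqref{Eq:RH} are exactly
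\[
\Phi_+=G_+(w+F_+),\qquad\Phi_-=G_-^{-1}\Lambda^{-1}(w+F_-),
\]
where $w\in\mathcal R^N$ satisfies
\begin{equation}\label{Eq:Infinity}
w_j+F_{-,j}=O(z^{\kappa_j-1})\quad\text{at infinity},\qquad1\le j\le N.
\end{equation}

In case (i), $\mathcal R=\C[z]$. If $\kappa_j\ge0$, then~\eqref{Eq:Infinity} says that $\deg w_j<\kappa_j$. If $\kappa_j<0$, it says that $w_j=0$ and that the first $|\kappa_j|$ Laurent coefficients of $F_{-,j}$ vanish. These conditions on $f$ are independent. Indeed, if $f$ is $(z-z_0)^{-l}$ times a polynomial, then $-F_-$ is the principal part of $G_+^{-1}f$ at $z_0$, and this can be any principal part of order at most $l$. Finally, the count for $f=0$ is valid for any $\mu$-factorization. Applied to $(z-z_0)^lG$, it shows that $G$ determines $\sum_j\max(\kappa_j+l,0)$ for all $l\in\Z$, hence $\kappa$ up to order.

In case (ii), $\A^\mu$ contains a function $a=1/z+O(z^{-2})$, by Frostman's lemma or by definition of $\alpha$. Using its powers, any Laurent expansion with a pole of finite order at infinity can be matched to any order by an element of $\mathcal R$. So~\eqref{Eq:Infinity} can always be satisfied, and any high power of $a$ can be added to $w_j$.

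Let $\Lambda'$ correspond to $\kappa'$. The matrix $\Lambda\Lambda'^{-1}$ has determinant $1$ and entries in the Euclidean ring of Laurent polynomials in $z-z_0$. It is therefore a product of unipotent elementary matrices over that ring. Replace their off-diagonal entries with elements of $\mathcal R$ matching them to high order at infinity. We obtain $M\in SL_N(\mathcal R)$ with $\Lambda^{-1}M\Lambda'=I+O(1/z)$. Then
\[
G=(G_+M)\,\Lambda'\,(\Lambda'^{-1}M^{-1}\Lambda G_-)
\]
is a $\mu$-factorization.
\end{proof}

On the snowflake, with $\mu=\nu$ and $d=\frac{\log4}{\log3}$, the classical index theory thus holds for $\nu>d-1$. Factorization fails for some $G$ when $\nu=d-1$. For $\nu<d-1$, it holds again, with any partial indices of the correct sum.

\section{Convergence of Cauchy integrals along dyadic approximations}\label{Sec:CV}

We return to $\R^n$, with $0<\mu\le\nu<1$, and ask when a solution can be obtained from regular domains, as is done for the energy space in~\cite{CRT}. Let $\Omega^k\subset(\frac14,\frac34)^n$ be polyhedral open sets. Their Cauchy integrals are
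\[
\Phi^kf(x):=\int_{\partial\Omega^k}\E(y-x)\,\mathbf n(y)f(y)\dd\Hd^{n-1}(y).
\]
By the Gauss-Green formula, any solution of the jump problem on $\partial\Omega^k$ which vanishes at infinity equals $\Phi^kf$. The \emph{majority approximation} of order $k$ is the interior of the union of the closed cubes $\overline Q$, $Q\in\Pi_k$, with $|Q\cap\Omega|>\frac12|Q|$.

\begin{theorem}[Convergence of Cauchy integrals]\label{Th:CV}
Assume $|\Gamma|=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there exist polyhedral sets with $\one_{\Omega^k}\to\chi$ in $L^1$ such that, for every $f\in C^\nu(\R^n)$, the norms of $\Phi^kf$ in $A^\mu(\Omega^k_\pm)$ are bounded;
\item[(ii)] condition~\eqref{Eq:Morrey} holds.
\end{enumerate}
In that case, the majority approximations satisfy (i). The inner and outer parts of their Cauchy integrals have extensions, bounded in $C^\mu(\R^n)$, which converge uniformly to a solution of the jump problem on $\Gamma$.
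\end{theorem}

\begin{proof}
Denote by $V^k$ the weight of $\Omega^k$. Assume (i). By the uniform boundedness principle, the operators $\Phi^k$ are uniformly bounded. The constants in Proposition~\ref{Prop:Reduction} and in Step 1 of Theorem~\ref{Th:Holder} do not depend on the domain. As $\Hd^t(\partial\Omega^k)=0$, the weights $V^k$ satisfy~\eqref{Eq:Morrey} uniformly. Fatou's lemma, along an almost everywhere convergent subsequence, gives (ii).

Assume (ii), let $\Omega^k$ be the majority approximations, and set $\delta=2^{-k}$. If $R,R'\in\Pi_k$ lie on different sides of $\partial\Omega^k$, then $\iint_{R\times R'}|\chi(x)-\chi(y)|\ge\frac14\delta^{2n}$. For $x\in R$, we also have
\[
\int_{R'}\frac{\mathrm dy}{|x-y|^{n+1-\nu}}\lesssim\Big(\frac\delta{\dist(x,\partial R)}\Big)^{1-\nu}\frac{\delta^n}{\diam(R\cup R')^{n+1-\nu}}.
\]
Summing over $R'$ yields
\begin{equation}\label{Eq:Vk}
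V^k(x)\lesssim\Big(\frac\delta{\dist(x,\partial R)}\Big)^{1-\nu}\langle V\rangle_R,\qquad x\in R.
\end{equation}
Hence $\int_QV^k\lesssim\int_QV\lesssim\ell(Q)^t$ if $\ell(Q)\ge\delta$. If $\ell(Q)<\delta$, then $\int_QV^k\lesssim\delta^{\mu-\nu}\ell(Q)^{n-1+\nu}\le\ell(Q)^t$.

Let $\Psi^k_\pm$ be given by Lemma~\ref{Lem:Split} for $\Omega^k$, and let $g_k=D\Psi^k_\pm$ on $\Omega^k_\pm$. Define $\Psi_\pm$ and $g$ likewise for $\Omega$. The functions $\Psi^k_\pm-\E*g_k$ extend the two parts of $\Phi^kf$, and they are bounded in $C^\mu(\R^n)$ by Lemma~\ref{Lem:Morrey}. Since $\one_{\Omega^k}\to\chi$ in $L^1$, each term of the series defining $\Psi^k_\pm$ converges in $C^1$. Thus $\Psi^k_\pm\to\Psi_\pm$ uniformly.

On a compact set disjoint from $\Gamma$, only a bounded number of terms contribute to $g_k$ for large $k$. So $g_k\to g$ uniformly on such sets. By~\eqref{Eq:Vk}, $\limsup_k\int_{\Gamma_\varepsilon}|g_k|\lesssim\int_{\Gamma_{2\varepsilon}}V$, which tends to $0$ with $\varepsilon$. Therefore $g_k\to g$ in $L^1$, and $\E*g_k\to\E*g$ uniformly, by equicontinuity. The limits $\Psi_\pm-\E*g$ solve the jump problem on $\Gamma$.
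\end{proof}

On the snowflake, $\int V_\nu=\infty$ for $\nu\le d-1$. In that range, no polygonal approximation satisfies (i), even though H\"older solutions exist by Corollary~\ref{Cor:dset}.

\begin{thebibliography}{99}

\bibitem{ABT} R. Abreu-Blaya, J. Bory-Reyes and C. D. Tamayo-Castro, \emph{Hermitian Clifford analysis on Euclidean domains with smooth and fractal boundaries: a survey}, arXiv:2610.39087.

\bibitem{Ast} K. Astala, \emph{Calder\'on's problem for Lipschitz classes and the dimension of quasicircles}, Rev. Mat. Iberoam. 4 (1988), 469--486.

\bibitem{Bis} C. J. Bishop, \emph{Constructing continuous functions holomorphic off a curve}, J. Funct. Anal. 82 (1989), 113--137.

\bibitem{Bou24} P. Bouafia, \emph{Young integration with respect to H\"older charges}, arXiv:2401.15423.

\bibitem{Bou25} P. Bouafia, \emph{Fractional currents and Young geometric integration}, arXiv:2503.09298.

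\bibitem{BW} A. Browder and J. Wermer, \emph{Some algebras of functions on an arc}, J. Math. Mech. 12 (1963), 119--130.

\bibitem{CG} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem{CRT} G. Claret, A. Rozanova-Pierrat and A. Teplyaev, \emph{Convergence of layer potentials and Riemann-Hilbert problem on extension domains}, arXiv:2411.03767.

\bibitem{Dol} E. P. Dolzhenko, \emph{On the removal of singularities of analytic functions}, Uspekhi Mat. Nauk 18:4 (1963), 135--142.

\bibitem{Dyn} E. M. Dyn'kin, \emph{On the smoothness of integrals of Cauchy type}, Zap. Nauchn. Sem. LOMI 92 (1979), 115--133.

\bibitem{Gro53} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{Gro57} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

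\bibitem{HN} J. Harrison and A. Norton, \emph{The Gauss-Green theorem for fractal boundaries}, Duke Math. J. 67 (1992), 575--588.

\bibitem{Kats82} B. A. Kats, \emph{The Riemann boundary value problem for a nonrectifiable Jordan curve}, Dokl. Akad. Nauk SSSR 267 (1982), 789--792.

\bibitem{Kats10} B. A. Kats, \emph{The rate of the polygonal approximation of a non-rectifiable curve and the jump problem}, Russian Math. 54:5 (2010), 21--26.

\bibitem{Kats17} B. A. Kats, \emph{Riemann boundary-value problem for holomorphic matrices on non-rectifiable curve}, Russian Math. 61:2 (2017), 17--27.

\bibitem{Katz16} D. B. Katz, \emph{New metric characteristics of nonrectifiable curves and their applications}, Siberian Math. J. 57 (2016), 285--291.

\bibitem{Katz23} D. B. Katz, \emph{Generalized integration over non-rectifiable flat curves and boundary value problems}, Izv. Vyssh. Uchebn. Zaved. Mat. (2023), no. 12, 17--38.

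\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. 131 (2003), 1151--1158.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{Sal} V. V. Salaev, \emph{Direct and inverse estimates for a singular Cauchy integral along a closed curve}, Math. Notes 19 (1976), 221--231.

\bibitem{SGS} V. V. Salaev, E. G. Guseinov and R. K. Seifullaev, \emph{The Plemelj-Privalov theorem}, Dokl. Akad. Nauk SSSR 315 (1990), 790--793.

\bibitem{SS} E. Schippers and W. Staubach, \emph{Analysis on quasidisks: a unified approach through transmission and jump problems}, EMS Surv. Math. Sci. 9 (2022), 31--97.

\bibitem{Tol} X. Tolsa, \emph{The semiadditivity of continuous analytic capacity and the inner boundary conjecture}, Amer. J. Math. 126 (2004), 523--567.

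\bibitem{Vit} A. G. Vitushkin, \emph{The analytic capacity of sets in problems of approximation theory}, Russian Math. Surveys 22:6 (1967), 139--200.

\bibitem{WZ} H. Wei and M. Zinsmeister, \emph{Cauchy integral, fractional Sobolev spaces and chord-arc curves}, arXiv:2506.04564.

\bibitem{Zin} M. Zinsmeister, \emph{Probl\`emes de Dirichlet, Neumann, Calder\'on dans les quasidisques pour les classes h\"old\'eriennes}, Rev. Mat. Iberoam. 2 (1986), 319--332.

\end{thebibliography}

\end{document}
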